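\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{A short proof of the spectral theorem for\\ random surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karlsson extended Thurston's spectral theorem to ergodic products of surface
homeomorphisms by means of horofunctions on Teichm\"uller space. We derive his
theorem, with its uniform estimates, from Birkhoff's ergodic theorem and the
basic properties of measured foliations. The idea is to look for a foliation
that shrinks as fast as possible. It applies also to holomorphic self-maps of
Teichm\"uller space.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed oriented surface of genus at least two, and
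$\mathcal{S}$ is the set of isotopy classes of essential simple closed curves
on it. Given a Riemannian metric $\rho$, we write $l_\rho(\alpha)$ for the
least length of a curve in the class $\alpha$.

One consequence of Thurston's classification of surface diffeomorphisms is a
description of how these lengths grow under iteration:

\begin{thm}[{\cite[Theorem 5]{T88}}]\label{thm:Thurston}
Let $f$ be a diffeomorphism of $M$. For each $\alpha\in\mathcal{S}$ the sequence
$l_\rho(f^n\alpha)^{1/n}$ has a limit, independent of $\rho$. As $\alpha$
varies, the limits form a finite set of algebraic integers.
\end{thm}

Karlsson found a counterpart for random products, which stands to Theorem
\ref{thm:Thurston} roughly as the top Lyapunov exponent stands to the
eigenvalues of a matrix. (The definitions are recalled in section 2.)

\begin{thm}[{\cite[Theorem 2]{Ka14}}]\label{thm:random}
Let $f_n=g_n\cdots g_1$ be an integrable ergodic cocycle of
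orientation-preserving homeomorphisms of $M$. There are a constant
$\lambda\geq1$ and a random measured foliation $\mu\neq0$ such that, almost
surely,
\[
\lim_{n\to\infty}l_\rho(f_n\alpha)^{1/n}=\lambda
\]
for every metric $\rho$ and every $\alpha\in\mathcal{S}$ with $i(\mu,\alpha)>0$.
\end{thm}

Let $l_x$ denote hyperbolic length at a point $x$ of the Teichm\"uller space
$\mathcal{T}$, and put
\[
C(\mu,x)=\Big(\sup_{\beta\in\mathcal{S}}\frac{i(\mu,\beta)}{l_x(\beta)}\Big)^{-1}.
\]
The main result of \cite{Ka14} is the following refinement, which is uniform in
the curve. The purpose of this note is to give it a simpler proof.

\begin{thm}[{\cite[Theorem 3]{Ka14}}]\label{thm:main}
In Theorem \ref{thm:random} one can choose $\lambda$ and $\mu$ so that almost
surely the following holds. For every $x\in\mathcal{T}$ and
$0<\epsilon<\lambda$ there is an $N$ such that
\[
C(\mu,x)\,i(\mu,\alpha)(\lambda-\epsilon)^n\leq l_x(f_n\alpha)\leq
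l_x(\alpha)(\lambda+\epsilon)^n
\]
for all $n>N$ and all $\alpha\in\mathcal{S}$.
\end{thm}

Karlsson's second extension of Theorem \ref{thm:Thurston} concerns extremal
length $\Ext_x$ along the orbit of a holomorphic map. Our point of view gives
it in the following form, where a foliation takes the place of a general point
of the Gardiner--Masur compactification.

\begin{thm}[{cf.\ \cite[Theorem 5]{Ka14}}]\label{thm:holo}
For every holomorphic $f:\mathcal{T}\to\mathcal{T}$ and every
$x\in\mathcal{T}$ there are $\lambda\geq1$ and a measured foliation $\mu$ with
$\Ext_x(\mu)=1$ such that
\[
\Ext_{f^nx}(\beta)\geq i(\mu,\beta)^2\lambda^n
\]
for all $n\geq1$ and $\beta\in\mathcal{S}$. If $i(\mu,\beta)>0$, then
$\Ext_{f^nx}(\beta)^{1/n}\to\lambda$.
\end{thm}

\textbf{Method of proof:}

Homeomorphisms preserve intersection numbers, and an intersection number is at
most a constant times the product of the two lengths. So if $f_n\mu$ shrinks
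like $\lambda^{-n}$, then every curve crossing $\mu$ grows at least like
$\lambda^n$. We find such a $\mu$ in two steps. First, an induction and
Birkhoff's theorem give foliations that shrink at nearly the best possible
rate. Second, shrinking foliations cannot cross one another, so they span a
space of finite dimension and have only finitely many rates. The best rate is
therefore attained.

\textbf{Further comments:}

- The proof in \cite{Ka14} has four ingredients. They are Kingman's theorem;
the ergodic theorem of Karlsson and Ledrappier \cite{KL06}, whose construction
of an invariant measure on a skew product has to be adapted to Thurston's
asymmetric metric; Walsh's determination of the horofunctions of that metric
\cite{W14}; and a comparison with the Teichm\"uller metric \cite{CR07}. None of
them is used here. Through Walsh's formula, the contraction statement
(\ref{eq:goal}) below is equivalent to the horofunction limit that Karlsson
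establishes, so the simplification lies in how it is reached.

- Gou\"ezel and Karlsson \cite{GK20} reproved and extended the theorem of
\cite{KL06} by sharpening Kingman's theorem, and Carrasco, Lessa and Paquette
\cite{CLP} did so by constructing a stationary random horofunction. In that
generality the delicate point is to get one horofunction that serves for every
$\epsilon$. On a surface our second step settles this by counting dimensions.

- Both steps have classical models. The first is a variant of Pliss's lemma
\cite{P72} and of its subadditive version by Karlsson and Margulis \cite{KM99};
it cuts an orbit into blocks as in the proofs of the ergodic theorems by
Katznelson--Weiss \cite{KW82} and Steele \cite{S89}. The second combines
Lyapunov's observation that vectors with distinct exponents are independent
with the familiar fact that a lamination carries only a finite-dimensional cone
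of transverse measures. Pairing expansion with contraction through an invariant
form is standard for symplectic matrices.

- Horbez \cite{H16} carried Karlsson's method over to $Out(F_N)$ and, for
independent increments, described the growth of all curves on $M$. He presented
a multiplicative ergodic theorem for mapping class groups, joint with Karlsson,
in the lecture \cite{HK16}. We have seen only the beginning of the notes from
that lecture, and cannot exclude some overlap of ideas.

- The corollary on random walks and the Wolff--Denjoy type theorem of
\cite{Ka14} need further input and are not revisited here.

\section{Proof of Theorem \ref{thm:main}}

Let $\MF$ be the space of measured foliations, including $0$. As usual we
identify $\mu$ with the function $i(\mu,\cdot)$ on $\mathcal{S}$. Then $\MF$ is
a cone of non-negative functions in $\mathbb{R}^{\mathcal{S}}$, invariant under
the linear action of the countable mapping class group $MCG$. We use three
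standard facts.

\begin{itemize}
\item[(a)] $\MF$ is homeomorphic to $\mathbb{R}^D$, where
$D=6\,\mathrm{genus}(M)-6$. Its projectivization is compact, and the positive
multiples of curves in $\mathcal{S}$ are dense in $\MF$.

\item[(b)] The length $l_x$ and the intersection number $i$ extend continuously
to $\MF$ and $\MF\times\MF$, and are homogeneous in each variable. The length
is positive away from $0$, and $i$ is $MCG$-invariant.

\item[(c)] If $\mu_1,\dots,\mu_m\in\MF$ have pairwise zero intersection number
and $t_j\geq0$, then $\sum t_j\mu_j\in\MF$ and
$l_x(\sum t_j\mu_j)=\sum t_jl_x(\mu_j)$.
\end{itemize}
For (a) see \cite{FLP79}. For (b) and (c) see \cite{B88}, which uses the
equivalent language of measured laminations \cite{L83}. In that language (c)
just says that transverse measures on a common geodesic lamination can be
added.

Fix $x_0\in\mathcal{T}$ and write $|\mu|=l_{x_0}(\mu)$. The set
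$\Sigma=\{\mu\in\MF:|\mu|=1\}$ is compact. For $f\in MCG$ let
\[
\|f\|=\max_{\mu\in\Sigma}|f\mu|=\sup_{\alpha\in\mathcal{S}}\frac{|f\alpha|}{|\alpha|}.
\]
This is submultiplicative, and $\|f\|\geq1$, as one sees by taking for $\alpha$
a shortest curve. The function $\mu\mapsto\max_{\nu\in\Sigma}i(\mu,\nu)$ is
continuous and positive on $\Sigma$. Hence there is a constant $K$ such that on
all of $\MF$
\begin{equation}\label{eq:pairing}
i(\mu,\nu)\leq K|\mu||\nu|\qquad\text{and}\qquad
|\mu|\leq K\max_{\nu\in\Sigma}i(\mu,\nu).
\end{equation}
It follows that
$|f\mu|\leq K\max_{\nu\in\Sigma}i(\mu,f^{-1}\nu)\leq K^2|\mu|\,\|f^{-1}\|$,
that is,
\begin{equation}\label{eq:inverse}
\|f\|\leq K^2\|f^{-1}\|.
\end{equation}

Now let $T$ be an ergodic measure preserving map of a standard Borel
probability space $(\Omega,p)$. Only isotopy classes matter, so the
\emph{ergodic cocycle} is given by a measurable map $g:\Omega\to MCG$:
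\[
f_n(\omega)=g(T^{n-1}\omega)\cdots g(T\omega)g(\omega),\qquad f_0=\mathrm{id}.
\]
It is \emph{integrable} if $\log\|g\|+\log\|g^{-1}\|$ is in $L^1(p)$. The two
terms are the two Thurston distances between $x_0$ and $gx_0$, so this is the
hypothesis of \cite{Ka14}. Put $G=\log\|g^{-1}\|\geq0$, and for $\mu\neq0$ define
\[
\tau=\limsup_{n\to\infty}\frac1n\log\|f_n(\omega)^{-1}\|,\qquad
\chi_\omega(\mu)=\limsup_{n\to\infty}\frac1n\log|f_n(\omega)\mu|.
\]
Since $f_{n+1}(\omega)=f_n(T\omega)g(\omega)$, the function $\tau$ is
$T$-invariant and hence a.e.\ constant. By Birkhoff's theorem
$0\leq\tau\leq\int G\,dp<\infty$. From $|\mu|\leq\|f_n^{-1}\|\,|f_n\mu|$ and
(\ref{eq:inverse}) we get $-\tau\leq\chi_\omega(\mu)\leq\tau$. We shall show
that for a.e.\ $\omega$ there is a $\mu\neq0$ with
\begin{equation}\label{eq:goal}
\chi_\omega(\mu)=-\tau.
\end{equation}
If $\tau=0$ any $\mu$ will do, so assume that $\tau>0$.

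\medskip
\emph{First step: if $0<s<\tau$, then for a.e.\ $\omega$ some $\mu\neq0$ has
$\chi_\omega(\mu)\leq-s$.}

Consider the decreasing sequence of sets
\[
A_m=\{\omega:\text{ some }\mu\in\Sigma\text{ satisfies }
|f_k(\omega)\mu|\leq e^{-sk}\text{ for all }1\leq k\leq m\}.
\]
They are measurable, because membership depends only on the elements
$f_1(\omega),\dots,f_m(\omega)$ of a countable group. We claim that for all
$n\geq0$, all $\omega$ and all $\mu\neq0$,
\begin{equation}\label{eq:blocks}
\log\frac{|\mu|}{|f_n(\omega)\mu|}\leq
sn+\sum_{j=0}^{n-1}(G\mathbf{1}_{A_{n-j}})(T^j\omega).
\end{equation}
We use induction on $n$, the case $n=0$ being trivial. For $n\geq1$ there is a
$k\in\{1,\dots,n\}$ with
\[
\log\frac{|\mu|}{|f_k(\omega)\mu|}\leq sk+(G\mathbf{1}_{A_n})(\omega).
\]
Indeed, if $\omega\in A_n$ then $k=1$ works by the definition of $G$, and if
$\omega\notin A_n$ then some $k$ works by the definition of $A_n$. The
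induction hypothesis for $n-k$, $T^k\omega$ and $f_k(\omega)\mu$ reads
\[
\log\frac{|f_k(\omega)\mu|}{|f_n(\omega)\mu|}\leq
s(n-k)+\sum_{j=k}^{n-1}(G\mathbf{1}_{A_{n-j}})(T^j\omega).
\]
Adding the two inequalities gives (\ref{eq:blocks}), since $G\geq0$.

Fix $m$ and take the supremum over $\mu$ in (\ref{eq:blocks}). As
$A_{n-j}\subset A_m$ for $j\leq n-m$, we get for $n\geq m$
\[
\log\|f_n(\omega)^{-1}\|\leq sn+\sum_{j=0}^{n-1}(G\mathbf{1}_{A_m})(T^j\omega)
+\sum_{j=n-m}^{n-1}G(T^j\omega).
\]
By Birkhoff's theorem, for a.e.\ $\omega$ the first sum is
$n\int_{A_m}G\,dp+o(n)$ and the second is $o(n)$. Hence
$\int_{A_m}G\,dp\geq\tau-s>0$ for every $m$. By dominated convergence the set
$A=\bigcap_mA_m$ has positive measure.

By ergodicity, a.e.\ $\omega$ has an iterate $T^j\omega\in A$. Nested non-empty
compact subsets of $\Sigma$ have a common point, so there is a $\nu\in\Sigma$
with $|f_k(T^j\omega)\nu|\leq e^{-sk}$ for all $k\geq1$. Then
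$\mu=f_j(\omega)^{-1}\nu$ satisfies $|f_{j+k}(\omega)\mu|\leq e^{-sk}$ for all
$k\geq1$, and $\chi_\omega(\mu)\leq-s$.

\medskip
\emph{Second step: the function $\chi=\chi_\omega$ takes at most $D$ negative
values.}

Suppose that $\chi(\mu_1)<\dots<\chi(\mu_m)<0$. By (\ref{eq:pairing}),
\[
i(\mu_j,\mu_k)=i(f_n\mu_j,f_n\mu_k)\leq K|f_n\mu_j||f_n\mu_k|\longrightarrow0,
\]
so all these intersection numbers vanish. By (c), for a non-empty set $J$ of
indices and numbers $t_j>0$, the sum $\nu=\sum_{j\in J}t_j\mu_j$ belongs to
$\MF$ and $|f_n\nu|=\sum_{j\in J}t_j|f_n\mu_j|$. Therefore
\[
\chi(\nu)=\max_{j\in J}\chi(\mu_j).
\]
The $\mu_j$ are non-zero and non-negative functions, so a non-trivial linear
relation among them would equate two such sums over disjoint non-empty sets of
indices. This is impossible, as the two maxima differ. Thus the $\mu_j$ are
linearly independent, and $(t_j)\mapsto\sum t_j\mu_j$ is a continuous injection
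of $(0,\infty)^m$ into $\MF\cong\mathbb{R}^D$. By invariance of domain,
$m\leq D$.

\medskip
Apply the first step to all rational $s\in(0,\tau)$. It shows that
$\inf_\mu\chi_\omega(\mu)=-\tau$ for a.e.\ $\omega$, and by the second step the
infimum is attained. This proves (\ref{eq:goal}).

Let $\mu$ be as in (\ref{eq:goal}) and set $\lambda=e^\tau$. Given
$x\in\mathcal{T}$, compactness of $\Sigma$ provides a constant $B$ with
$B^{-1}|\cdot|\leq l_x\leq B|\cdot|$. Since
$i(\mu,\alpha)=i(f_n\mu,f_n\alpha)$, the inequalities (\ref{eq:pairing}) and
(\ref{eq:inverse}) give, for all $n$ and all $\alpha\in\mathcal{S}$,
\[
\frac{i(\mu,\alpha)}{BK|f_n\mu|}\leq l_x(f_n\alpha)\leq
B^2K^2\|f_n^{-1}\|\,l_x(\alpha).
\]
The case $n=0$ shows that $C(\mu,x)>0$, and $C(\mu,x)$ is finite because
$\mu\neq0$. Let $0<\epsilon<\lambda$. By (\ref{eq:goal}) and the definition of
$\tau$, there is an $N$ such that for $n>N$
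\[
\frac{1}{BK|f_n\mu|}\geq C(\mu,x)(\lambda-\epsilon)^n\qquad\text{and}\qquad
B^2K^2\|f_n^{-1}\|\leq(\lambda+\epsilon)^n.
\]
Neither condition involves $\alpha$, so the estimates of Theorem \ref{thm:main}
follow. They imply Theorem \ref{thm:random}, because any Riemannian metric on
the compact surface $M$ is bi-Lipschitz to a hyperbolic one.

Note that $\|f_n^{-1}\|\geq|\mu|/|f_n\mu|$ and (\ref{eq:goal}) show that the
upper limit defining $\tau$ is a limit. So $\log\lambda$ is the drift in
Thurston's metric, as it is in \cite{Ka14}.

\subsection*{Additional argument for the measurability of $\mu$}

So far $\mu$ was chosen separately for each $\omega$. As in \cite{KL06}, a
selection theorem makes it a random variable. The set of pairs
$(\omega,\mu)\in\Omega\times\Sigma$ satisfying (\ref{eq:goal}) is Borel, and we
have shown that its projection to $\Omega$ has full measure. By the Jankov--von
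Neumann theorem \cite[Theorem 18.1]{Kec95}, a Borel subset of a product of two
standard Borel spaces has a universally measurable section over its projection.
This gives a measurable map $\omega\mapsto\mu$ and completes the proof of
Theorems \ref{thm:random} and \ref{thm:main}.

\section{Proof of Theorem \ref{thm:holo}}

Again it suffices to find a contracted foliation. We use three classical
results. By Kerckhoff \cite{Ker80}, $\Ext_y^{1/2}$ extends to a continuous
homogeneous function on $\MF$, positive away from $0$, and the Teichm\"uller
distance $d$ satisfies
\begin{equation}\label{eq:Ker}
e^{2d(y,z)}=\max_{\mu\neq0}\frac{\Ext_y(\mu)}{\Ext_z(\mu)}.
\end{equation}
By Gardiner and Masur \cite{GM91},
\begin{equation}\label{eq:GM}
\Ext_y(\mu)=\sup_{\beta\in\mathcal{S}}\frac{i(\mu,\beta)^2}{\Ext_y(\beta)}.
\end{equation}
By Royden \cite{R71}, holomorphic self-maps of $\mathcal{T}$ do not increase $d$.

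The sequence $a_n=d(x,f^nx)$ is thus subadditive. Let $\tau=\lim a_n/n$ and
$\lambda=e^{2\tau}$. We select record times exactly as in \cite{Ka01,Ka14}. For
each $j\geq1$ the sequence $a_n-(\tau-1/j)n$ tends to infinity, so there is an
$n_j\geq j$ with
\[
a_{n_j-k}-a_{n_j}\leq-(\tau-1/j)k\qquad\text{for }0\leq k\leq n_j.
\]
By (\ref{eq:Ker}) there is a $\mu_j$ with $\Ext_x(\mu_j)=1$ and
$\Ext_{f^{n_j}x}(\mu_j)=e^{-2a_{n_j}}$. Since
$d(f^kx,f^{n_j}x)\leq a_{n_j-k}$, another use of (\ref{eq:Ker}) gives
\[
\Ext_{f^kx}(\mu_j)\leq e^{2a_{n_j-k}-2a_{n_j}}\leq e^{-2(\tau-1/j)k}
\qquad\text{for }0\leq k\leq n_j.
\]
Let $\mu$ be a limit point of the $\mu_j$ in the compact set $\{\Ext_x=1\}$.
Then $\Ext_{f^kx}(\mu)\leq\lambda^{-k}$ for all $k$. Now (\ref{eq:GM}) and
(\ref{eq:Ker}) yield
\[
i(\mu,\beta)^2\lambda^k\leq\Ext_{f^kx}(\beta)\leq e^{2a_k}\Ext_x(\beta),
\]
which proves both assertions of Theorem \ref{thm:holo}.

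To recover the formulation in \cite{Ka14}, recall from \cite{GM91} that the
projective class of $i(\mu,\cdot)$ is a point $P$ of the Gardiner--Masur
boundary. The function $E_P$ that represents $P$ in \cite{Ka14} is a positive
multiple of $i(\mu,\cdot)$. By (\ref{eq:GM}) and $\Ext_x(\mu)=1$, the coefficient
$\big(\inf_\alpha\Ext_x^{1/2}(\alpha)/E_P(\alpha)\big)^2E_P(\beta)^2$ of
$\lambda^n$ appearing there equals $i(\mu,\beta)^2$.

\end{document}
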